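\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\tb}{\tilde\beta}
\newcommand{\ha}{\hat\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathrm f}
\newcommand{\sw}{\mathrm s}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\osc}{\operatorname{osc}}

\title{Decoupled Functional Central Limit Theorems\\ under Arbitrary Time-Scale Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
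\maketitle

\begin{abstract}
Two-time-scale stochastic approximation couples a fast iterate, with step size $\alpha_n\asymp n^{-a}$, to a slow iterate, with step size $\beta_n\asymp n^{-b}$. For nonlinear operators, existing central limit theorems need $b<2a$ or more, and beyond a threshold of this kind the slow error can be much larger than $\sqrt{\beta_n}$. We show that only the centering is lost. Suppose that the operators are continuously differentiable and the samples are independent or come from a uniformly ergodic Markov chain. Then, on the event of convergence and for all $0<a<b\le1$, the two rescaled trajectories converge jointly to independent Ornstein--Uhlenbeck processes, once the slow iterate is centered at an explicit deterministic sequence. For general martingale noise, we find the sharp range in which no centering is needed, together with the limits on and beyond its boundary. This removes one of the two step-size restrictions questioned by Han, Li, Liang and Zhang, and shows that the other cannot be dropped. The main step is to prove that the nonlinear part of the slow iterate concentrates, even when its mean exceeds the fluctuations.
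\end{abstract}

\section{Introduction}

Stochastic approximation (SA) with two time scales \cite{borkar} looks for a common root $(x^\star,y^\star)$ of two operators $F$ and $G$ that can only be evaluated with noise. It runs the recursion
\begin{equation}\label{eq:sa}
x_{n+1}=x_n-\alpha_n\big(F(x_n,y_n)+\xi_n\big),\qquad
y_{n+1}=y_n-\beta_n\big(G(x_n,y_n)+\psi_n\big),
\end{equation}
where $\beta_n/\alpha_n\to0$. Iterate averaging, momentum methods and gradient temporal-difference learning all have this form. The usual picture consists of two nested loops. The fast iterate solves $F(x,y)=0$, which gives $x=H(y)$, and the slow iterate runs ordinary SA on $G(H(y),y)$.

Han, Li, Liang and Zhang \cite{han} turned this picture into a functional central limit theorem (FCLT). They showed that the trajectories of $(x_n-H(y_n))/\sqrt{\alpha_n}$ and of $(y_n-y^\star)/\sqrt{\beta_n}$ converge, separately, to stationary Ornstein--Uhlenbeck processes. They assume martingale noise with bounded fourth moments, and take the corresponding moment rates of the iterates as given. They also assume that $F,G,H$ are locally linear up to orders $1+\delta_F$, $1+\delta_G$, $1+\delta_H$, with all three exponents at most one. For polynomial step sizes $\alpha_n=\alpha_0(n+1)^{-a}$ and $\beta_n=\beta_0(n+1)^{-b}$, they need
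\begin{equation}\label{eq:old}
1<\frac ba<1+\min\{\delta_F,\delta_G\},\qquad \frac ba\ge\frac2{1+\delta_H}.
\end{equation}
They ask whether the conditions involving $\delta_F$ and $\delta_H$ can be relaxed, and they expect an extension to Markovian noise.

Some restriction like \eqref{eq:old} is unavoidable in their statement. Fast fluctuations of size $\sqrt{\alpha_n}$, passed through a nonlinearity of order $1+\delta$, push the slow iterate by $\alpha_n^{(1+\delta)/2}$. This exceeds $\sqrt{\beta_n}$ when $b/a>1+\delta$, and the mean-square error then loses its decoupled rate \cite{sarkar}. A mean-square bound does not say whether the push is random. This leads to the question studied here:
\begin{center}
Does the decoupled FCLT survive for \emph{every} separation of the two time scales?
\end{center}

\subsection{Contributions}

\begin{itemize}
\item \textbf{Theoretical contribution.} For independent or uniformly ergodic Markovian samples the answer is yes (Theorem~\ref{thm:main}). The slow iterate must be centered at a deterministic outer loop, in which $G(H(y),y)$ is replaced by the stationary mean of the slow update under the constant-step inner loop. The limit is then that of \cite{han}, for all $0<a<b\le1$, and the two limits are jointly independent. No H\"older exponent and no moment rate is assumed.

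For general martingale noise, the uncentered FCLT holds when $b/a<1+\delta$, where $\delta$ is the exponent of a single combination of $F$ and $G$ (Theorem~\ref{thm:mart}). We also find the limit when $b/a\ge1+\delta$. Thus the condition on $\delta_H$ in \eqref{eq:old} is unnecessary, while the one on $\delta_F$ cannot be dropped.

\item \textbf{Technical contribution.} Past the threshold, the nonlinear terms are larger than the fluctuations and cannot be discarded as remainders. We bound instead how much each single sample affects them. These influences have a total that tends to zero, so the nonlinear terms contribute a deterministic shift and no randomness at scale $\sqrt{\beta_n}$ (Section~\ref{sec:conc}).
\end{itemize}

\subsection{Related Work}

\textbf{Limit theorems for two-time-scale SA.}
Konda and Tsitsiklis \cite{konda} proved asymptotic normality for linear operators. Mokkadem and Pelletier \cite{mokkadem} obtained a joint central limit theorem with independent components for nonlinear operators, and Hu, Doshi and Eun \cite{hu} extended it to controlled Markovian noise. Both nonlinear results take $1/2<a<b\le1$, so that $b<2a$. Faizal and Borkar \cite{faizal} studied functional fluctuations around the limiting differential equations. The closest work is \cite{han}, from which we take the construction of the trajectories and the auxiliary sequence that cancels the linear effect of the fast iterate.

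\smallskip\noindent\textbf{Bias of the slow iterate.}
Decoupled moment rates under local linearity are proved in \cite{hanfinite}. For $b=1$ and $a>1/2$, Sarkar and Aggarwal \cite{sarkar} proved the sharp mean-square rate $n^{-1}+n^{-a(1+\delta)}$, and removed the second term in a normal form by modifying the algorithm. For constant step sizes, bias bounds and expansions are given in \cite{lamouri,madhu}. These results concern moments and not limit laws.

\smallskip\noindent\textbf{Averaging with large step sizes.}
With a constant step size, averaged SA is asymptotically normal around its stationary mean \cite{yu,lilou}, and that mean has an expansion in the step size \cite{ddb,allmeier}. Lauand and Meyn \cite{lauand} treat all $a\in(0,1)$ and, for linear SA, obtain the optimal covariance and the first-order bias. Normal approximation after a first-order bias correction is studied in \cite{cai}. Our proofs also use the Poisson equation \cite{bmp}, and the martingale projection method of Hannan \cite{hannan} and Wu \cite{wu}.

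\subsection{Notation and Organization}

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_p$ for the $L^p$ norm, and $\Rightarrow$ for weak convergence. Spaces of continuous paths carry the topology of locally uniform convergence. Put $z=(x,y)$, $h=(F,G)$, $\Lambda_n=\operatorname{diag}(\alpha_nI,\beta_nI)$ and $\kappa_n=\beta_n/\alpha_n$. The two blocks of a vector $v$ are $v^x$ and $v^y$. For $\gamma\in\{\alpha,\beta\}$, let $\Gamma^\gamma_{k,n}=\sum_{j=k}^{n-1}\gamma_j$. The \emph{window} $I_n^\gamma(T)$ is $\{n,\dots,N\}$, where $N$ is the first index with $\Gamma^\gamma_{n,N}>T$. The iterates are adapted to a filtration $(\F_n)$ that generates all events. From now on the root is translated to the origin, and
\[
\Omega_0=\{z_n\to0\}.
\]

Section~\ref{sec:pre} collects standard tools and Section~\ref{sec:ass} lists the assumptions. Section~\ref{sec:main} gives the results and examples. Section~\ref{sec:frame} lays out the proof, and the appendices supply the details.

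\section{Preliminaries}\label{sec:pre}

\subsection{Martingale Tools}

For $p\ge2$ and martingale differences $d_j$, the inequalities of Doob and Burkholder \cite{hall} give
\begin{equation}\label{eq:bdg}
\Big\|\max_k\Big|\sum_{j\le k}d_j\Big|\Big\|_p\le C_p\Big(\sum_j\|d_j\|_p^2\Big)^{1/2}.
\end{equation}
We use the martingale central limit theorem in the following form \cite{helland}. Consider a square-integrable martingale difference array satisfying the Lindeberg condition. If the sum of the conditional covariances in a row tends in probability to a constant $\Sigma$, then the row sums converge to $\mathcal N(0,\Sigma)$. If the sum up to time $t$ tends to $t\Sigma$ for each $t$, then the interpolated partial sums converge to a Brownian motion with covariance $\Sigma$.

\subsection{Uniform Integrability and Averaging}

A family of random vectors is \emph{square-UI} if its squared norms are uniformly integrable. Equivalently, for each $\epsilon>0$ it is the sum of an $L^4$-bounded family and a family with $L^2$ norms at most $\epsilon$. By truncation the first part can be taken bounded. For martingale differences, recentering makes both parts martingale differences. Hence, if $\{Z_j\}$ is square-UI, so are the sums $\sum c_j|Z_j|$ with $\sum|c_j|\le C$. If the $Z_j$ are also martingale differences, then by \eqref{eq:bdg} so are the maxima $\max_k|\sum_{j\le k}c_jZ_j|$ with $\sum c_j^2\le C$.

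An $L^1$-bounded sequence $D_n$ \emph{converges on average} to a constant $\bar D$ if
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\E\Big|\frac1l\sum_{j=n}^{n+l-1}D_j-\bar D\Big|=0 .
\]
Its averages over any blocks whose starting points and lengths tend to infinity then converge to $\bar D$ in $L^1$.

A \emph{modulus} is a bounded, nondecreasing, concave function $\eps$ on $[0,\infty)$ with $\eps(0+)=\eps(0)=0$. For $Z\ge0$, Jensen's inequality gives
\begin{equation}\label{eq:mod}
\|\eps(Z)\|_2\le\big(\eps(\E Z)\,\sup\eps\big)^{1/2},
\end{equation}
and the right side is again a modulus evaluated at $\E Z$.

\section{Assumptions}\label{sec:ass}

\begin{assump}[Step sizes]\label{a:step}
The sequences $\alpha_n,\beta_n$ are positive and nonincreasing, and $\alpha_n,\kappa_n\to0$. Moreover,
\[
\beta_{n+1}^{-1}-\beta_n^{-1}\to\tb\in[0,\infty),\qquad \alpha_n/\alpha_{n+1}\le1+(\tb+o(1))\beta_n .
\]
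\end{assump}

This covers polynomial step sizes for all $0<a<b\le1$, with $\tb=1/\beta_0$ if $b=1$ and $\tb=0$ otherwise.

\begin{assump}[Local stability]\label{a:stab}
The map $h$ vanishes at $0$ and is differentiable there, with Jacobian $J$. Put
\[
B_1=\nabla_xF(0),\qquad K=\nabla_xG(0)B_1^{-1},\qquad B_3=\nabla_yG(0)-K\nabla_yF(0),\qquad \widetilde B_3=B_3-\tfrac{\tb}2I .
\]
All eigenvalues of $B_1$ and $\widetilde B_3$ have positive real parts.
\end{assump}

Let $\Pi v=v^y-Kv^x$. Then $\Pi Jv=B_3v^y$, so the operator $\Pi h=G-KF$ has no linear dependence on $x$. We consider two noise models.

\begin{assump}[Markovian sampling]\label{a:markov}
Let $(\omega_n)$ be an $(\F_n)$-Markov chain on a standard Borel space, with kernel $P$ and invariant law $\pi$. Write $\E_\omega$ for integration of $\omega'$ against $P(\omega,\cdot)$. For a measurable function $g$,
\[
h(z_n)+(\xi_n,\psi_n)=g(z_n,\omega_n,\omega_{n+1}),\qquad h(z)=\int g_1(z,\omega)\,\pi(d\omega),
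\]
where $g_1(z,\omega)=\E_\omega g(z,\omega,\omega')$. The following hold uniformly in $\omega$, for $z,z'$ near $0$.
\begin{enumerate}[(i)]
\item $\|P^n(\omega,\cdot)-\pi\|_{TV}\le C\varsigma^n$ for some $\varsigma\in(0,1)$.
\item $\E_\omega[|g(0,\omega,\omega')|^2;\,|g(0,\omega,\omega')|>M]\to0$ as $M\to\infty$, and
\[
\E_\omega|g(z,\omega,\omega')-g(z',\omega,\omega')|^2\le C|z-z'|^2 .
\]
\item There are bounded matrices $J(\omega)$ and a modulus $\eps$ such that
\[
|g_1(z,\omega)-g_1(z',\omega)-J(\omega)(z-z')|\le\eps(|z|+|z'|)\,|z-z'| .
\]
\end{enumerate}
We let $\Sigma$ be the long-run covariance matrix of $g(0,\omega_n,\omega_{n+1})$ under the stationary chain.
\end{assump}

For independent samples $g(z,\omega_{n+1})$, it suffices that the variance is finite, $g$ is Lipschitz in mean square, and $h$ is $C^1$ near the root. For an irreducible aperiodic finite chain, it suffices that $g$ is $C^1$ in $z$.

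\begin{assump}[General noise]\label{a:noise}
We have $(\xi_n,\psi_n)=\zeta_n+\nu_n-\nu_{n+1}+\chi_n$, where $\zeta_n$ is $\F_{n+1}$-measurable and $\E[\zeta_n\mid\F_n]=0$. The sequences $\zeta_n$ and $\nu_n$ are square-UI, $\|\chi_n\|_2=O(\alpha_n)$, and $\E[\zeta_n\zeta_n^\top\mid\F_n]$ converges on average to a matrix $\Sigma$.
\end{assump}

Martingale noise is the case $\nu_n=\chi_n=0$. The two extra terms are of the kind that the Poisson equation produces for controlled Markov chains \cite{bmp,fort}.

\section{Main Results}\label{sec:main}

\subsection{Construction of the Trajectories and the Centering}

For a sequence $v$ and $\gamma\in\{\alpha,\beta\}$, let $\mathcal I_n^\gamma[v]$ be the piecewise linear path that equals $v_k/\sqrt{\gamma_{k-1}}$ at time $\Gamma_{n,k}^\gamma$, for $k\ge n$. Put
\[
\bar X_n=\mathcal I_n^\alpha[x],\qquad \bar Y_n=\mathcal I_n^\beta[y],\qquad \bar Y_n^m=\mathcal I_n^\beta[y-m].
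\]
Let $\Sigma_\xi$ be the upper left block of $\Sigma$, and let $\widetilde\Sigma_\psi=\Pi\Sigma\Pi^\top$. The limits $X$ and $Y$ are \emph{independent} stationary solutions of
\[
dX=-B_1X\,dt+\Sigma_\xi^{1/2}dW,\qquad dY=-\widetilde B_3Y\,dt+\widetilde\Sigma_\psi^{1/2}dW' .
\]

We now define the centering $m$ under Assumption~\ref{a:markov}. The assumption is local, so we first extend $g$ linearly outside a small neighborhood. Let $\pr$ be the projection onto $\{|x|\le R,\ |y|\le R\}$, and set
\[
g_R(z,\omega,\omega')=g(\pr z,\omega,\omega')+J(\omega)(z-\pr z).
\]
Freeze $y$ and a small step size $\alpha$, and drive the inner loop
\begin{equation}\label{eq:frozen}
x_{j+1}=x_j-\alpha\,g_R^x(x_j,y,\omega_j,\omega_{j+1})
\end{equation}
by the two-sided stationary chain. As the starting time tends to $-\infty$, the solution converges in $L^2$ to a stationary solution $x_j^{\alpha,y}$ (Appendix~\ref{app:ident}). Define
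\begin{equation}\label{eq:m}
\bar G_\alpha(y)=\E\,g_R^y(x_0^{\alpha,y},y,\omega_0,\omega_1),\qquad
m_{n+1}=m_n-\beta_n\bar G_{\alpha_n}(m_n),\qquad m_{n_0}=0 .
\end{equation}

\subsection{Decoupled Functional Central Limit Theorems}

\begin{thm}[Arbitrary separation]\label{thm:main}
Suppose that Assumptions~\ref{a:step}--\ref{a:markov} hold. Take $R$ small enough and then $n_0$ large enough. Then $m_n=o(\sqrt{\alpha_n})$, and if $\PP(\Omega_0)>0$,
\[
(\bar X_n,\bar Y_n^m)\Rightarrow(X,Y)\qquad\text{under }\PP(\,\cdot\mid\Omega_0).
\]
In particular, $(\bar X_n,\bar Y_n)\Rightarrow(X,Y)$ if and only if $m_n=o(\sqrt{\beta_n})$.
\end{thm}

The event $\Omega_0$ is not a hidden restriction on the exponents. The next statement is a version of classical trapping results \cite{bmp,benaim}.

\begin{prop}[Consistency suffices]\label{prop:lock}
Suppose that Assumptions~\ref{a:step}--\ref{a:markov} hold. Suppose also that, for some $p\ge2$, $\sum_n\alpha_n^{1+p/2}<\infty$ and $\sup_\omega\E_\omega|g(z,\omega,\omega')|^p$ is bounded near $z=0$. Then for each $\epsilon>0$ there is $R'>0$ such that $\PP(\Omega_0\mid\F_k)\ge1-\epsilon$ on $\{|z_k|\le R'\}$, for all large $k$. Consequently $\Omega_0=\{\liminf|z_n|=0\}$ almost surely, and convergence in probability implies $\PP(\Omega_0)=1$.
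\end{prop}

For general noise, the next theorem describes the uncentered iterates. Given $\delta\in(0,1]$, put $\ha_n=\alpha_n^{(1+\delta)/2}$.

\begin{thm}[The threshold for the uncentered FCLT]\label{thm:mart}
Suppose that Assumptions~\ref{a:step}, \ref{a:stab} and \ref{a:noise} hold, together with one of the following conditions.
\begin{enumerate}[(a)]
\item $\PP(\Omega_0)>0$. In this case all limits are taken under $\PP(\,\cdot\mid\Omega_0)$.
\item The sequence $z_n/\sqrt{\alpha_n}$ is square-UI, and $|h(z)|\le C|z|$ for all $z$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item $\bar X_n\Rightarrow X$, and $\max_{k\in I_n^\beta(T)}|y_k|=o_P(\sqrt{\alpha_n})$ for every $T$.
\item If $\Pi h(z)=B_3y+O(|z|^{1+\delta})$ near $0$ and $\ha_n=o(\sqrt{\beta_n})$, then $(\bar X_n,\bar Y_n)\Rightarrow(X,Y)$.
\end{enumerate}
Suppose further that $\Pi h(z)=B_3y+q(z)+o(|z|^{1+\delta})$, where $q$ is continuous and positively homogeneous of degree $1+\delta$. Suppose that $\Pi\chi_n/\ha_n$ converges on average to $\bar\chi$; this holds with $\bar\chi=0$ if $\delta<1$ or $\chi_n=0$. Put $\mathfrak b=\E\,q(X(0),0)+\bar\chi$.
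\begin{enumerate}[(i),start=3]
\item If $\ha_n/\sqrt{\beta_n}\to c_*\in(0,\infty)$, then $(\bar X_n,\bar Y_n)\Rightarrow(X,\,Y-c_*\widetilde B_3^{-1}\mathfrak b)$.
\item If the step sizes are polynomial with $b>(1+\delta)a$, then with $\varkappa=a(1+\delta)\tb/2$,
\[
\max_{k\in I_n^\beta(T)}\big|y_k/\ha_k+(B_3-\varkappa I)^{-1}\mathfrak b\big|\to0\quad\text{in probability, for every }T .
\]
\end{enumerate}
\end{thm}

\begin{cor}[Size of the centering]\label{cor:m}
Suppose that Assumptions~\ref{a:step}--\ref{a:markov} hold. Under the hypotheses on $\Pi h$ and $\ha_n$ in Theorem~\ref{thm:mart}(ii), $m_n=o(\sqrt{\beta_n})$. If $\Pi h$ has a leading term $q$ as above and the step sizes are polynomial with $b\ge(1+\delta)a$, then
\[
m_n=-\ha_n(B_3-\varkappa I)^{-1}\mathfrak b+o(\ha_n).
\]
Here $\bar\chi=0$ if $\delta<1$. If $\delta=1$, then, under the stationary chain,
\[
\bar\chi=-\Pi\sum_{k\ge1}\E\Big[J(\omega_k)\binom{g^x(0,\omega_0,\omega_1)}{0}\Big].
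\]
\end{cor}

So if $h$ is $C^2$ and $\mathfrak b\neq0$, the uncentered FCLT holds exactly when $b<2a$, while the centered one holds for all $a<b$.

\begin{rema}[Comparison with previous work]
Theorem~\ref{thm:mart}(ii) contains Theorem~4.1 of \cite{han}, as follows.
\begin{itemize}
\item There $n\alpha_n$ is nondecreasing and $1/(n\beta_n)\to\tb$, which gives the last condition in Assumption~\ref{a:step}.
\item Their conditions on the operators give Assumption~\ref{a:stab}, the bound $|h(z)|\le C|z|$, and $\Pi h(z)=B_3y+O(|z|^{1+\delta})$ with $\delta=\min\{\delta_F,\delta_G\}$.
\item Their fourth-moment bounds and convergence of conditional covariances give (b) and Assumption~\ref{a:noise}.
\item By part (i), $H(y_k)=o_P(\sqrt{\alpha_n})$ uniformly on windows, so $x_k$ may be replaced by $x_k-H(y_k)$.
\end{itemize}
The condition on $\delta_H$ and the rate $\E|y_n|^2=O(\beta_n)$ are not used, and the convergence is joint. When $K=0$, the exponent $\delta_F$ plays no role either.
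\end{rema}

\subsection{Examples}

In the examples $\alpha_n=(n+1)^{-a}$ and $\beta_n=(n+1)^{-b}$.

\begin{exam}[Polyak--Ruppert averaging]
Let $g^x$ not depend on $y$, and take $G(x,y)=y-x$, $\psi_n=0$ and $b=1$. Then $y_n=n^{-1}\sum_{k<n}x_k$ and $\bar G_\alpha(y)=y-\bar x_\alpha$, where $\bar x_\alpha$ is the stationary mean of \eqref{eq:frozen}. Theorem~\ref{thm:main} gives, on $\Omega_0$,
\[
\frac1{\sqrt n}\sum_{k=n_0}^{n-1}(x_k-\bar x_{\alpha_k})\Rightarrow\mathcal N\big(0,B_1^{-1}\Sigma_\xi B_1^{-\top}\big)\qquad\text{for every }a\in(0,1).
\]
Thus the covariance of Polyak and Juditsky \cite{polyak} is attained for nonlinear $C^1$ problems at every exponent.
\end{exam}

\begin{exam}[The condition on $\delta_F$ cannot be dropped]
In the previous example, take independent standard normal $\xi_n$, $x_0=0$, and
\[
F(x)=x+\tfrac14\min\{|x|^{1+\delta},|x|\},\qquad 0<\delta<1,\qquad a=1/(1+\delta).
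\]
Then $\delta_F=\delta$ and $\delta_G=\delta_H=1$. Since $xF(x)\ge\frac34x^2$ and $|F(x)|\le\frac54|x|$, we have $\E x_n^4=O(\alpha_n^2)$, and hence $\E y_n^4=O(\alpha_n^2)$. Also $\|F(x_n)-x_n\|_2=O(n^{-1/2})$, so Proposition~\ref{prop:red} below gives $\E y_n^2=O(1/n)$. All hypotheses of \cite{han} therefore hold, except that $b/a=1+\delta_F$. By Theorem~\ref{thm:mart}(iii), the slow limit is $Y-\frac12\E|X(0)|^{1+\delta}$ and not $Y$.
\end{exam}

The last two examples show that Theorem~\ref{thm:main} fails if either its noise model or its smoothness condition is weakened to that of \cite{han}. In both, $2a<b<1$, $F(x,y)=x$ and $x_0=0$, and $\xi_n',\psi_n$ are independent standard normal variables. Gaussian tail bounds give $x_n\to0$, and then $y_n\to0$, almost surely.

\begin{exam}[Martingale noise may admit no deterministic centering]
Let $G(x,y)=y-x^2$, let $y_0\in\{0,1\}$ be an independent fair coin, and put $\xi_n=(1+y_0/\log(n+2))^{1/2}\xi_n'$. The noise has bounded fourth moments and convergent conditional covariances. Given $y_0$, the sequence $x_n$ is Gaussian. The two possible values of $\E[x_n^2\mid y_0]$ differ by $(1+o(1))\alpha_n/(2\log n)$, and so do those of $\E[y_n\mid y_0]$. This gap is much larger than $\sqrt{\beta_n}$. On the other hand, $\operatorname{Cov}(x_i^2,x_j^2\mid y_0)\le C\alpha_i^2e^{-2\Gamma^\alpha_{i,j}}$ for $i\le j$, which gives $\operatorname{Var}(y_n\mid y_0)=O(\beta_n)$. So $(y_n-m_n)/\sqrt{\beta_n}$ is not tight for any deterministic sequence $m_n$.
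\end{exam}

\begin{exam}[Local linearity cannot replace continuous differentiability]
Let $\xi_n=\xi_n'$ and $y_0=0$. Let $G(x,y)$ be $y$ plus the truncation of $y$ to $[-t(x),t(x)]$, where $t(x)=\min\{x^2,1\}$. Then $G$ is Lipschitz and $|G(x,y)-y|\le x^2$, so $B_3=1$ and $Y(0)\sim\mathcal N(0,1/2)$. Since $G/y\in[1,2]$, we have $\E y_n^2=O(\beta_n)=o(\alpha_n^2)$. Since $x_n/\sqrt{\alpha_n}\Rightarrow\mathcal N(0,1/2)$, it follows that $\PP(|y_n|>t(x_n))\to0$. By Cauchy--Schwarz, $\E|G(z_n)-2y_n|=o(\sqrt{\beta_n})$. Hence $y_n$ is within $o_P(\sqrt{\beta_n})$ of the linear recursion with slope $2$, and $y_n/\sqrt{\beta_n}\Rightarrow\mathcal N(0,1/4)$. No centering can correct the variance.
\end{exam}

\section{Framework of Proof}\label{sec:frame}

The proof has four steps. We first establish a stability estimate that keeps track of both time scales. We then split the slow iterate into a part that obeys the FCLT and a nonlinear response $\rho_n$. Next we show that $\rho_n$ concentrates around its mean. Finally we identify that mean with $m_n$. Assumptions~\ref{a:step} and \ref{a:stab} are in force throughout.

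Fix $c,\lambda>0$ and $\vartheta\in(0,1)$ such that the eigenvalues of $B_1$ have real parts above $2c$, those of $B_3$ have real parts above $(1+\vartheta)\lambda$, and $(1-\vartheta)\lambda>\tb/2$. The fast and slow decay factors are
\[
f_{k,n}=e^{-c\Gamma^\alpha_{k,n}},\qquad s_{k,n}=e^{-\lambda\Gamma^\beta_{k,n}} .
\]

\subsection{One-Step Recursions and Stability}

Every recursion that we meet has the form
\begin{equation}\label{eq:sf}
v_{n+1}=v_n-\Lambda_n(Jv_n+e_n+\zeta_n+\nu_n-\nu_{n+1}),
\end{equation}
where the $\zeta_n$ are martingale differences. We use the coordinates
\[
v_n^\ff=v_n^x-\alpha_{n-1}\nu_n^x,\qquad v_n^\sw=v_n^y-\kappa_{n-1}Kv_n^x-\beta_{n-1}\Pi\nu_n .
\]
For $\nu_n=0$, the second is the auxiliary sequence of \cite{han}, with $x_n$ in place of $x_n-H(y_n)$. This change is why no regularity of $H$ is needed.

\begin{lem}[One-step recursions]\label{lem:one}
Under \eqref{eq:sf},
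\begin{align*}
v^\ff_{n+1}&=(I-\alpha_nB_1)v_n^\ff-\alpha_n(e_n^x+\zeta_n^x+\Delta_n^\ff),& |\Delta_n^\ff|&\le C(|v_n^y|+\alpha_n|\nu_n|),\\
v^\sw_{n+1}&=(I-\beta_nB_3)v_n^\sw-\beta_n(\Pi e_n+\Pi\zeta_n+\Delta_n^\sw),& |\Delta_n^\sw|&\le C(\kappa_n|v_n^x|+\beta_n|\nu_n|).
\end{align*}
\end{lem}

\begin{lem}[Stability]\label{lem:stab}
For each $p\ge2$ there are $\eta,C>0$ such that the following holds for every $L$ and all $k\ge k_0(p,L)$. Suppose that $v_n\in L^p$ satisfies \eqref{eq:sf} for $n\ge k$, and that
\begin{equation}\label{eq:hyp}
\|e_n\|_p\le\eta\|v_n\|_p+\sigma_n,\qquad \|\zeta_n\|_p+\|\nu_n\|_p\le L\|v_n\|_p+\sigma_n/\sqrt{\alpha_n},
\end{equation}
where $\sigma_n\ge0$ and $\sigma_js_{j,n}\le\sigma_n$ for $j\le n$. Then
\begin{equation}\label{eq:stab}
\|v_n\|_p\le C\big[f_{k,n}\|v_k^x\|_p+s_{k,n}(\|v_k^y\|_p+\kappa_k\|v_k^x\|_p)+\sigma_n\big].
\end{equation}
Similarly, consider the one-scale recursion in which $\Lambda_n$ is a small constant $\alpha$ and $J$ is replaced by $B_1$. If \eqref{eq:hyp} holds with $\alpha_n=\alpha$ and $\sigma_{n+1}\ge e^{-c\alpha}\sigma_n$, then $\|v_n\|_p\le C[e^{-c\alpha(n-k)}\|v_k\|_p+\sigma_n]$.
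\end{lem}

The factor $\kappa_k$ in \eqref{eq:stab} is essential. It says that a displacement of size $\alpha_k$ in the fast iterate leaves a lasting effect of size only $\beta_k$. From now on, $\eta$ is small enough for both $p=2$ and $p=4$.

\subsection{Isolation of the Nonlinear Response}

Under Assumption~\ref{a:noise}, the iterates satisfy \eqref{eq:sf} with $e_n=h(z_n)-Jz_n+\chi_n$. Define
\begin{equation}\label{eq:rho}
\rho_{n+1}=(I-\beta_nB_3)\rho_n-\beta_n\Pi e_n,\qquad\rho_{n_0}=0 .
\end{equation}

\begin{prop}[Reduction]\label{prop:red}
Suppose that \eqref{eq:sa} holds for $n\ge n_0$, together with Assumption~\ref{a:noise} and condition (b) of Theorem~\ref{thm:mart}. Then, for every $T$,
\[
\|e_n\|_2=o(\sqrt{\alpha_n}),\qquad \Big\|\max_{k\in I_n^\beta(T)}|\rho_k|\Big\|_2=o(\sqrt{\alpha_n}),\qquad \|y_n-\rho_n\|_2=O(\sqrt{\beta_n}).
\]
Moreover, $(\bar X_n,\mathcal I_n^\beta[y-\rho])\Rightarrow(X,Y)$ under $\PP(\,\cdot\mid E)$, for every event $E$ of positive probability.
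\end{prop}

This holds for every separation of the time scales. Theorem~\ref{thm:mart} follows by computing $\rho_n$ to first order (Appendix~\ref{app:rest}). Theorem~\ref{thm:main} needs $\rho_n$ up to $o(\sqrt{\beta_n})$, which can be far smaller than $\rho_n$ itself.

\subsection{Concentration of the Nonlinear Response}\label{sec:conc}

Under Assumption~\ref{a:markov}, define the \emph{reference process}
\[
\tilde z_{n+1}=\tilde z_n-\Lambda_ng_R(\tilde z_n,\omega_n,\omega_{n+1}),\qquad\tilde z_{n_0}=0 .
\]
Appendix~\ref{app:poisson} shows that it satisfies the hypotheses of Proposition~\ref{prop:red}. In the next three statements, $e_n$ and $\rho_n$ belong to this process. Write $\E_\pi$ for expectation when the chain is stationary, and put
\[
\mathcal P_j=\E[\,\cdot\mid\F_{j+1}]-\E[\,\cdot\mid\F_j],\qquad Q_{j,i}=\alpha_jf_{j,i}+\beta_js_{j,i},\qquad \mu_n=\E_\pi\rho_n .
\]

\begin{lem}[Influence of one sample]\label{lem:infl}
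There is a sequence $\tau_j\to0$ such that, for $n_0\le j\le i$,
\[
\|\mathcal P_je_i\|_2\le\tau_j(Q_{j,i}+\varsigma^{i-j}),\qquad \big|\E[e_i\mid\F_{n_0}]-\E_\pi e_i\big|\le Cs_{n_0,i}.
\]
\end{lem}

The sum of $Q_{j,i}+\varsigma^{i-j}$ over $i\ge j$ is bounded, uniformly in $j$. The nonlinear terms therefore fluctuate like a short-memory noise of vanishing intensity, whatever the size of their mean.

\begin{prop}[Concentration]\label{prop:conc}
For every $T$, $\big\|\max_{k\in I_n^\beta(T)}|\rho_k-\mu_k|\big\|_2=o(\sqrt{\beta_n})$.
\end{prop}

\subsection{Identification of the Centering and Conclusion}

Over a few fast relaxation times, the reference process stays within $O(\sqrt{\beta_n})$ of the frozen loop \eqref{eq:frozen}. The nonlinear terms have a vanishing Lipschitz constant near the root, and this improves the error to $o(\sqrt{\beta_n})$.

\begin{prop}[Identification]\label{prop:ident}
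We have $\mu_n-m_n=o(\sqrt{\beta_n})$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:red}, \ref{prop:conc} and \ref{prop:ident} give $m_n=o(\sqrt{\alpha_n})$. They also give the centered FCLT for $\tilde z$, conditionally on any event of positive probability.

For $k\ge n_0$, let $z^{(k)}$ follow the same recursion as $\tilde z$, started at time $k$ from $z_k\mathbf 1\{|z_k|\le R\}$. By \eqref{eq:two} and \eqref{eq:E2} below, $\|z_n^{(k)}-\tilde z_n\|_2=O(s_{k,n})=o(\sqrt{\beta_n})$. The increments of the two blocks of this difference have $L^2$ norms $O(\alpha_ns_{k,n})$ and $O(\beta_ns_{k,n})$. Summing them, the $x$-block is $o_P(\sqrt{\beta_n})$ uniformly on $I_n^\alpha(T)$, and the $y$-block is $o_P(\sqrt{\beta_n})$ uniformly on $I_n^\beta(T)$. So $z^{(k)}$ satisfies the same FCLT.

On $\Omega_k=\Omega_0\cap\{\sup_{n\ge k}|z_n|\le R\}$ we have $z^{(k)}=z$. Hence the FCLT holds for $z$ conditionally on $\Omega_k$, and $\Omega_k\uparrow\Omega_0$. For the last assertion, note that a weakly convergent sequence keeps its limit under a deterministic shift only if the shift tends to zero.
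\end{proof}

\section{Concluding Remarks}

Decoupling of the fluctuations holds for every separation of the time scales. The phase transition seen in the mean-square error is a transition in the size of a deterministic shift, and \eqref{eq:m} describes that shift to the precision that the FCLT requires.

Two questions remain open. First, Theorem~\ref{thm:main} assumes a uniformly ergodic chain whose kernel does not depend on the iterates. For controlled chains we have only Theorem~\ref{thm:mart}, when its noise decomposition is available. Second, $m_n$ depends on the unknown operators. Confidence regions for $y^\star$ beyond the threshold would require estimating or cancelling it.

\appendix

\section{Proofs of the Stability Estimates}\label{app:stab}

\subsection{Step Sizes}

Let $\Phi^\alpha_{k,n}=\prod_{j=k}^{n-1}(I-\alpha_jB_1)$ and $\Phi^\beta_{k,n}=\prod_{j=k}^{n-1}(I-\beta_jB_3)$. For $n\ge k$ and $k$ large,
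\begin{gather}
|\Phi^\alpha_{k,n}|\le Cf_{k,n}^2,\qquad|\Phi^\beta_{k,n}|\le Cs_{k,n}^{1+\vartheta},\qquad f_{k,n}\le s_{k,n}^8,\label{eq:E1}\\
\sqrt{\alpha_k}\,s_{k,n}^{1-\vartheta}\le\sqrt{\alpha_n},\qquad\sqrt{\beta_k}\,s_{k,n}^{1-\vartheta}\le\sqrt{\beta_n},\label{eq:E2}\\
\sum_{j\ge k}\beta_jf_{k,j}/s_{k,j}\le C\kappa_k.\label{eq:E3}
\end{gather}
For \eqref{eq:E1}, use $\kappa_n\to0$ and Lyapunov norms in which $I-\alpha B_1$ and $I-\beta B_3$ have norms at most $e^{-2c\alpha}$ and $e^{-(1+\vartheta)\lambda\beta}$ for small $\alpha,\beta$. For \eqref{eq:E2}, note that both step-size ratios are at most $1+(\tb+o(1))\beta_n$. For \eqref{eq:E3}, note that $\beta_j\le\beta_k\le\kappa_k\alpha_js_{k,j}^{-2}$, so the $j$th term is at most $\kappa_k\alpha_jf_{k,j}^{1/2}$.

Here and below we use that, for each $t>0$, the sums $\sum_{j\ge k}\alpha_jf_{k,j}^t$ and $\sum_{k\le j<n}\alpha_jf^t_{j,n}$ are bounded, and likewise for $\beta$ and $s$. Shifting an index by one changes $f$ and $s$ by a bounded factor. By \eqref{eq:E2}, the values of $\alpha_j,\beta_j,\kappa_j$ on $I_n^\beta(T)$ are comparable to their values at $n$, and this window has $O(1/\beta_n)$ elements.

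\subsection{Proofs of Lemmas~\ref{lem:one} and \ref{lem:stab}}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Substitute \eqref{eq:sf} and use $\Pi Jv=B_3v^y$. The recursions hold with
\begin{align*}
\Delta_n^\ff&=\nabla_yF(0)v_n^y+\Big(\alpha_{n-1}B_1+\frac{\alpha_n-\alpha_{n-1}}{\alpha_n}I\Big)\nu_n^x,\\
\Delta_n^\sw&=\Big(\kappa_{n-1}B_3+\frac{\kappa_n-\kappa_{n-1}}{\beta_n}I\Big)Kv_n^x+\Big(\beta_{n-1}B_3+\frac{\beta_n-\beta_{n-1}}{\beta_n}I\Big)\Pi\nu_n .
\end{align*}
The ratios of consecutive values of $\alpha_n$, $\beta_n$ and $\kappa_n$ are all $1+O(\beta_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
All norms are in $L^p$. Let $\theta_n$ be the bracket in \eqref{eq:stab}. We may assume $\theta_n>0$, by adding to $\sigma_n$ a constant that later tends to zero. Write $\theta_n=f_{k,n}\|v_k^x\|+\theta_n'$. Then $\theta_j's_{j,n}\le\theta_n'$ and $s_{k,n}\kappa_k\|v_k^x\|\le\theta_n'$. With \eqref{eq:E1} and \eqref{eq:E3}, this gives, for $k\le j\le n$,
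\begin{equation}\label{eq:theta}
f_{j,n}\theta_j\le\theta_n,\qquad\sum_{i=k}^{n-1}\beta_is_{i,n}^{1+\vartheta}\theta_i\le C\theta_n,\qquad\beta_js_{j,n}\theta_j\le2\alpha_k\theta_n .
\end{equation}
Fix $N$ and put $M=\max_{k\le n\le N}\|v_n\|/\theta_n$. Put $\iota=\eta+\sup_{j\ge k}\kappa_j+L\sqrt{\alpha_k}$, which we may take below $1$. Constants below do not depend on $L$ or $N$.

\emph{Slow block.} We have $\|v_k^\sw\|\le C\theta_k'$ and $\|\Pi e_j+\Delta_j^\sw\|\le C(\iota M\theta_j+\sigma_j)$. Unroll the slow recursion in Lemma~\ref{lem:one} and apply \eqref{eq:bdg}:
\[
\|v_n^\sw\|\le Cs_{k,n}\theta_k'+C\sum_{j=k}^{n-1}\beta_js_{j,n}^{1+\vartheta}(\iota M\theta_j+\sigma_j)
+C\Big(\sum_{j=k}^{n-1}\beta_j^2s_{j,n}^{2+2\vartheta}\big(LM\theta_j+\sigma_j/\sqrt{\alpha_j}\big)^2\Big)^{1/2}.
\]
The last two bounds in \eqref{eq:theta} give $\sum_j\beta_j^2s_{j,n}^{2+2\vartheta}\theta_j^2\le C\alpha_k\theta_n^2$. Also $\beta_j^2/\alpha_j\le\beta_j$. Hence $\|v_n^\sw\|\le C(1+\iota M)\theta_n$. The same bound holds for $\|v_n^y\|$, by the definition of $v_n^\sw$.

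\emph{Fast block.} Now $\|v_k^\ff\|\le C\theta_k$ and $\|e_j^x+\Delta_j^\ff\|\le C(1+\iota M)\theta_j$. Unrolling and using $f_{j,n}\theta_j\le\theta_n$, we get
\[
\|v_n^\ff\|\le C\theta_n\Big[1+(1+\iota M)\sum_j\alpha_jf_{j,n}+(1+LM\sqrt{\alpha_k})\Big(\sum_j\alpha_jf_{j,n}^2\Big)^{1/2}\Big]\le C(1+\iota M)\theta_n .
\]
The same bound holds for $\|v_n^x\|$.

Thus $M\le C(1+\iota M)$. For $\eta$ small and $k$ large we have $C\iota\le1/2$, so $M\le2C$. For the one-scale recursion, take $\theta_n=e^{-c\alpha(n-k)}\|v_k\|+\sigma_n$. The estimate for the fast block then applies alone, since it uses only $f_{j,n}\theta_j\le\theta_n$.
\end{proof}

\subsection{Two Consequences}

\begin{lem}\label{lem:ui}
Suppose that \eqref{eq:sa} holds from a large index $k$ on, with $z_k$ bounded. If Assumption~\ref{a:noise} holds and $|h(z)-Jz|\le\eta|z|$ for all $z$, then condition (b) of Theorem~\ref{thm:mart} holds.
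\end{lem}

\begin{proof}
Write $h(z_n)-Jz_n=A_nz_n$ with random matrices $|A_n|\le\eta$. Given $\epsilon$, split $\zeta_n=\zeta_n'+\zeta_n''$ and $\nu_n=\nu_n'+\nu_n''$ as in Section~\ref{sec:pre}, with the first parts bounded and $\|\zeta_n''\|_2+\|\nu_n''\|_2\le\epsilon$. Let $v'$ solve \eqref{eq:sf} with inputs $A_nv_n',\zeta_n',\nu_n'$ and $v_k'=z_k$. Lemma~\ref{lem:stab} gives $\|v_n'\|_4=O(\sqrt{\alpha_n})$.

The difference $v''=z-v'$ solves \eqref{eq:sf} with inputs $A_nv_n''+\chi_n,\zeta_n'',\nu_n''$. Apply Lemma~\ref{lem:stab} with $\sigma_n=\epsilon\sqrt{\alpha_n}$, starting from an index beyond which $\|\chi_n\|_2\le\sigma_n$. This gives $\limsup\|v_n''\|_2/\sqrt{\alpha_n}\le C\epsilon$.
\end{proof}

\begin{lem}\label{lem:win}
Let $p\in\{1,2\}$. Let $\sigma_n>0$ be nonincreasing, with $\sigma_js_{j,n}^{1-\vartheta}\le\sigma_n$ for large $j\le n$. Suppose that $v_n\in L^p$ satisfies $v_{n+1}=(I-\beta_nB_3)v_n-\beta_nd_n$, and that
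\[
Z_n:=\max_{k\in I_n^\beta(1)}\Big|\sum_{j=n}^{k-1}\beta_jd_j\Big|\qquad\text{satisfies}\qquad\|Z_n\|_p=o(\sigma_n).
\]
(The latter holds if $\|d_n\|_p=o(\sigma_n)$.) Then $\|\max_{k\in I_n^\beta(T)}|v_k|\|_p=o(\sigma_n)$ for every $T$.
\end{lem}

\begin{proof}
Take $n_1$ large and $n_{l+1}=\max I^\beta_{n_l}(1)$. Summation by parts gives $|v_k-\Phi^\beta_{n_l,k}v_{n_l}|\le CZ_{n_l}$ for $n_l\le k\le n_{l+1}$. Iterating,
\[
\max_{n_l\le k\le n_{l+1}}|v_k|\le Cs_{n_1,n_l}|v_{n_1}|+C\sum_{i\le l}s_{n_i,n_l}Z_{n_i}.
\]
Since $s_{n_i,n_l}\sigma_{n_i}\le e^{-\lambda\vartheta(l-i)}\sigma_{n_l}$, the $L^p$ norm of the right side is $o(\sigma_{n_l})$. A window $I_n^\beta(T)$ meets boundedly many of these blocks, and on them $\sigma$ is comparable to $\sigma_n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:red}}

\textbf{Step 1: Moment bounds.}
The sequence $|h(z_n)-Jz_n|/\sqrt{\alpha_n}$ is square-UI by (b). It tends to zero in probability, because $h$ is differentiable at $0$. So $\|e_n\|_2=o(\sqrt{\alpha_n})$, and Lemma~\ref{lem:win} gives the bound on $\rho$.

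Put $w_n=z_n^\sw-\rho_n$. By Lemma~\ref{lem:one},
\[
w_{n+1}=(I-\beta_nB_3)w_n-\beta_n(\Pi\zeta_n+\Delta_n^\sw),\qquad\|\Delta_n^\sw\|_2=O(\kappa_n\sqrt{\alpha_n}+\beta_n)=o(\sqrt{\beta_n}).
\]
The martingale part of $w_n$ has second moment at most $C\sum_j\beta_j^2s_{j,n}^2=O(\beta_n)$, by \eqref{eq:E2}. The rest is $o(\sqrt{\beta_n})$ in $L^2$, by Lemma~\ref{lem:win}. Hence $\|y_n-\rho_n\|_2=O(\sqrt{\beta_n})$. It follows that $\|y_n\|_2$ and $\|\Delta_n^\ff\|_2$ are $o(\sqrt{\alpha_n})$.

The sequences $U_n=z_n^\ff/\sqrt{\alpha_{n-1}}$ and $V_n=w_n/\sqrt{\beta_{n-1}}$ are thus bounded in $L^2$. We have $\sqrt{\alpha_{n-1}/\alpha_n}=1+o(\alpha_n)$ and $\sqrt{\beta_{n-1}/\beta_n}=1+\tb\beta_n/2+o(\beta_n)$. Therefore
\begin{equation}\label{eq:UV}
U_{n+1}=(I-\alpha_nB_1)U_n-\sqrt{\alpha_n}\,\zeta_n^x+\alpha_no_n,\qquad
V_{n+1}=(I-\beta_n\widetilde B_3)V_n-\sqrt{\beta_n}\,\Pi\zeta_n+\beta_no_n',
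\end{equation}
where $o_n,o_n'\to0$ in $L^2$.

\smallskip\noindent\textbf{Step 2: The driving noises.}
For $j<n$, put $\Gamma^\gamma_{n,j}=-\Gamma^\gamma_{j,n}$. Let $W_n^\alpha$ be the two-sided piecewise linear path that vanishes at $0$ and has increment $\sqrt{\alpha_j}\zeta_j^x$ on $[\Gamma^\alpha_{n,j},\Gamma^\alpha_{n,j+1}]$. Define $W_n^\beta$ in the same way from $\sqrt{\beta_j}\Pi\zeta_j$.

Fix a time interval $[-S,S]$. The Lindeberg condition holds because $\zeta_j$ is square-UI. Cut the indices into blocks of fixed length and use $\gamma_{j+1}/\gamma_j\to1$. Convergence on average then shows that the conditional covariances over $[t,t']$ add up to $(t'-t)\Sigma_\xi$, respectively $(t'-t)\widetilde\Sigma_\psi$, in the $L^1$ limit. So each path converges to a Brownian motion.

A linear combination of increments of both paths is, up to negligible boundary terms, a single martingale sum. The cross terms in its conditional variance involve only indices with $|\Gamma^\alpha_{n,j}|\le S$. Their $L^1$ norm is at most
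\[
C\sum_j\sqrt{\alpha_j\beta_j}\le CS\max_j\sqrt{\kappa_j}\to0 .
\]
By the martingale central limit theorem and the Cram\'er--Wold device, $(W_n^\alpha,W_n^\beta)$ converges to a pair of independent two-sided Brownian motions.

If $E\in\F_k$, the same argument applies under $\PP(\,\cdot\mid E)$, because conditional expectations given $\F_j$, $j\ge k$, are unchanged. Any event can be approximated in probability by such events. So the convergence holds conditionally on every $E$ of positive probability.

\smallskip\noindent\textbf{Step 3: The limit of $(U,V)$.}
Let $\bar U_n$ be the two-sided interpolation of $U$ on the fast clock. Summing \eqref{eq:UV} gives, uniformly on $[-S,T]$,
\[
\bar U_n(t)=\bar U_n(-S)-\int_{-S}^tB_1\bar U_n(r)\,dr-W_n^\alpha(t)+W_n^\alpha(-S)+o_P(1).
\]
The error is negligible because $\E|o_j|\to0$ and $\E|U_{j+1}-U_j|\to0$. Solving this linear equation,
\[
\bar U_n(t)=e^{-B_1(t+S)}\bar U_n(-S)-\int_{-S}^te^{-B_1(t-r)}\,dW_n^\alpha(r)+o_P(1).
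\]
After integration by parts, the integral is a continuous function of $W_n^\alpha$. The supremum of the first term over $t\ge0$ has $L^1$ norm at most $Ce^{-cS}$, for all large $n$. The same reasoning applies to the interpolation $\bar V_n$ of $V$ on the slow clock, with $\widetilde B_3$ in place of $B_1$. Let $n\to\infty$ and then $S\to\infty$. By the usual approximation argument \cite[Theorem~3.2]{billingsley}, $(\bar U_n,\bar V_n)\Rightarrow(X,Y)$, also conditionally on $E$.

\smallskip\noindent\textbf{Step 4: Return to the iterates.}
We have
\[
\frac{x_k}{\sqrt{\alpha_{k-1}}}-U_k=\sqrt{\alpha_{k-1}}\,\nu_k^x,\qquad
\frac{y_k-\rho_k}{\sqrt{\beta_{k-1}}}-V_k=\sqrt{\kappa_{k-1}}\,KU_k+\sqrt{\beta_{k-1}}\,\nu_k^y .
\]
For $\gamma\in\{\alpha,\beta\}$, square-UI gives $\sum_{k\in I_n^\gamma(T)}\PP(\sqrt{\gamma_{k-1}}|\nu_k|>\epsilon)\to0$. It remains to treat $\sqrt{\kappa_{k-1}}U_k$ on $I_n^\beta(T)$.

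Cut this window into $O(1/\kappa_n)$ blocks of at most $\lceil1/\alpha_n\rceil$ indices. On a block starting at $l$, \eqref{eq:UV} gives
\[
Z:=\max_k|U_k|\le|U_l|+\sum_j\alpha_j(C|U_j|+|o_j|)+\max_k\Big|\sum_{j=l}^{k-1}\sqrt{\alpha_j}\zeta_j^x\Big| .
\]
The sequence $U_j$ is square-UI by (b). By Section~\ref{sec:pre}, the block maxima $Z$ therefore form a square-UI family. A union bound now gives
\[
\PP\Big(\sqrt{\kappa_n}\max_{k\in I_n^\beta(T)}|U_k|>\epsilon\Big)\le C\epsilon^{-2}\sup_Z\E\big[Z^2;\,Z>\epsilon/\sqrt{\kappa_n}\big]\to0 .\tag*{$\square$}
\]

\section{Proofs for Markovian Sampling}

In this appendix $g$ stands for $g_R$ and $h$ for its mean, and we drop the tilde from $\tilde z$. These functions satisfy Assumption~\ref{a:markov} for all $z,z'$. The constants do not depend on $R$, and the modulus is bounded by $\eps_R:=\eps(4R)$. We write $\|\cdot\|_\omega$ for the norm in $L^2(P(\omega,\cdot))$.

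\subsection{The Poisson Equation}\label{app:poisson}

Define
\[
u(z,\omega)=\sum_{k\ge0}P^k[g_1(z,\cdot)-h(z)](\omega),\qquad\hat J(\omega)=\sum_{k\ge0}P^k[J(\cdot)-J](\omega).
\]
Then $u-Pu=g_1-h$. By uniform ergodicity, $u(0,\cdot)$ and $\hat J$ are bounded, and
\begin{equation}\label{eq:u}
|u(z,\omega)-u(z',\omega)-\hat J(\omega)(z-z')|\le C\eps(|z|+|z'|)\,|z-z'| .
\end{equation}
For $\Lambda=\operatorname{diag}(\alpha I,\beta I)$ with $0\le\beta\le\alpha\le1$, put $z^+=z-\Lambda g(z,\omega,\omega')$. Suppressing $(\omega,\omega')$, define
\begin{gather*}
\zeta(z)=g(z)-h(z)-u(z,\omega)+u(z,\omega'),\\
\chi_\Lambda(z)=u(z^+,\omega')-u(z,\omega'),\qquad e_\Lambda(z)=h(z)-Jz+\chi_\Lambda(z).
\end{gather*}
Then $\E_\omega\zeta(z)=0$, and
\begin{equation}\label{eq:dec}
g(z)=Jz+e_\Lambda(z)+\zeta(z)+u(z,\omega)-u(z^+,\omega').
\end{equation}
So every solution of the recursion has the form \eqref{eq:sf}, with $\nu_n=u(z_n,\omega_n)$.

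In the norm $\|\cdot\|_\omega$, the functions $g$, $\zeta$ and $u$ are bounded at $z=0$ and Lipschitz in $z$, uniformly in $\omega$. Moreover,
\begin{align}
\|\chi_\Lambda(z)\|_\omega&\le C\alpha(1+|z|),&\|e_\Lambda(z)-e_{\Lambda'}(z)\|_\omega&\le C|\Lambda-\Lambda'|(1+|z|),\label{eq:P1}\\
\|e_\Lambda(z)-e_\Lambda(z')\|_\omega&\le C(\eps_R+\alpha)|z-z'|,&\E_\omega|e_\Lambda(z)-e_\Lambda(z')|&\le\eps_1(|z|+|z'|+\alpha)|z-z'|,\label{eq:P2}
\end{align}
for some modulus $\eps_1$. The bounds \eqref{eq:P1} hold because $u$ is Lipschitz. For \eqref{eq:P2}, inequality \eqref{eq:u} gives
\[
|e_\Lambda(z)-e_\Lambda(z')|\le C\alpha|g(z)-g(z')|+C\eps(|z|+|z'|)|z-z'|+C\eps(|z^+|+|z'^+|)|z^+-z'^+| .
\]
Now use $\|z^+-z'^+\|_\omega\le C|z-z'|$. For the second bound, also use $\E_\omega|z^+|\le C(|z|+\alpha)$, Cauchy--Schwarz and \eqref{eq:mod}.

Choose $R$ small and $n_0$ large so that $C(\eps_R+\alpha_{n_0})\le\eta$ in \eqref{eq:P2}. Let $z_i,z_i'$ be two solutions driven by the same chain and started at time $j\ge n_0$ from $(z,\omega)$ and $(z',\omega)$. Lemma~\ref{lem:stab}, with $\sigma_i=C\sqrt{\alpha_i}$ and with $\sigma_i=0$, gives
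\begin{equation}\label{eq:two}
\|z_i\|_2\le C(|z|+\sqrt{\alpha_i}),\qquad
\|z_i-z_i'\|_2\le C\big[f_{j,i}|x-x'|+s_{j,i}(|y-y'|+\kappa_j|x-x'|)\big].
\end{equation}

For the reference process we get $\|z_n\|_2=O(\sqrt{\alpha_n})$. So $\|\chi_n\|_2=O(\alpha_n)$, and $g_n:=g(z_n,\omega_n,\omega_{n+1})$, $\zeta_n$ and $\nu_n$ differ by $o(1)$ in $L^2$ from their values at $z=0$. In particular, these three sequences are square-UI. Up to $o(1)$ in $L^1$, the conditional covariance of $\zeta_n$ is a bounded function of $\omega_n$. By uniform ergodicity it converges on average to its stationary mean. That mean is $\Sigma$, since the partial sums of $\zeta(0)$ and $g(0)$ differ by a bounded quantity. Thus Assumption~\ref{a:noise} holds, and Lemma~\ref{lem:ui} gives condition (b).

\subsection{Proof of Lemma~\ref{lem:infl}}

Fix $i$. For $n_0\le j\le i$, let $\varphi_j(z,\omega)$ be the expectation of $e_i$ when the recursion starts at time $j$ from $(z,\omega)$. Thus $\E[e_i\mid\F_j]=\varphi_j(z_j,\omega_j)$. The moduli $\eps_2,\eps_3$ below do not depend on $i$ or $j$.

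\smallskip\noindent\textbf{Step 1: Dependence on the iterate.}
Let $j<i$. Start two solutions at time $j+1$ from $(z,\omega)$ and $(z-\Lambda_jv,\omega)$. By \eqref{eq:two}, at time $i$ their $L^2$ distance is at most $CQ_{j,i}|v|$, and their $L^2$ norms are at most $C(|z|+\alpha_j|v|+\sqrt{\alpha_j})$. The second bound in \eqref{eq:P2}, Cauchy--Schwarz and \eqref{eq:mod} give
\begin{equation}\label{eq:lip}
|\varphi_{j+1}(z-\Lambda_jv,\omega)-\varphi_{j+1}(z,\omega)|\le\eps_2(|z|+\alpha_j|v|+\sqrt{\alpha_j})\,|v|\,Q_{j,i}.
\end{equation}

\noindent\textbf{Step 2: Dependence on the state of the chain.}
For $l<i$, the Markov property gives $\varphi_l(z,\omega)=\E_\omega\varphi_{l+1}(z-\Lambda_lg(z),\omega')$. Apply \eqref{eq:lip} with $v=g(z)$, followed by Cauchy--Schwarz and \eqref{eq:mod}. We obtain
\[
\varphi_l(z,\cdot)=P\varphi_{l+1}(z,\cdot)+\Theta_l(z,\cdot),\qquad|\Theta_l(z,\omega)|\le\eps_3(|z|+\sqrt{\alpha_l})(1+|z|)\,Q_{l,i}.
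\]
Iterate this identity with $z$ held fixed:
\[
\varphi_j(z,\cdot)=P^{i-j}\varphi_i(z,\cdot)+\sum_{l=j}^{i-1}P^{l-j}\Theta_l(z,\cdot).
\]
Write $\osc$ for the oscillation in $\omega$. We have $\osc P^k\phi\le C\varsigma^k\sup|\phi|$ and $|\varphi_i(z,\omega)|\le C(|z|+\alpha_i)$. For $n_0$ large, we also have $Q_{l,i}\le Q_{j,i}/f_{j,l}\le\varsigma^{-(l-j)/2}Q_{j,i}$. Hence
\begin{equation}\label{eq:osc}
\osc\varphi_j(z,\cdot)\le C\varsigma^{i-j}(|z|+\alpha_j)+C\eps_3(|z|+\sqrt{\alpha_j})(1+|z|)\,Q_{j,i}.
\end{equation}
Taking $j=n_0$ and $z=0$ proves the second claim of the lemma.

\smallskip\noindent\textbf{Step 3: The projections.}
For $j=i$ we have $\|\mathcal P_ie_i\|_2\le\|e_i\|_2\to0$. For $j<i$, the variable $\mathcal P_je_i$ is $\varphi_{j+1}(z_{j+1},\omega_{j+1})$ minus its conditional mean given $\F_j$. Replacing that mean by the $\F_j$-measurable variable $\varphi_{j+1}(z_j,\omega_j)$ can only increase the $L^2$ norm. So, by \eqref{eq:lip},
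\[
\|\mathcal P_je_i\|_2\le\big\|\eps_2(|z_j|+\alpha_j|g_j|+\sqrt{\alpha_j})\,|g_j|\big\|_2\,Q_{j,i}+\|\osc\varphi_{j+1}(z_j,\cdot)\|_2 .
\]
The first norm tends to zero as $j\to\infty$, because $g_j$ is square-UI and the other factor is bounded and tends to zero in probability. Since $\|z_j\|_2\to0$, \eqref{eq:osc} bounds the second term by $o(1)(Q_{j,i}+\varsigma^{i-j})$, uniformly in $i$.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:conc}}

By Lemma~\ref{lem:win}, it suffices to show that
\[
\Big\|\max_{k\in I_n^\beta(1)}\Big|\sum_{i=n}^{k-1}\beta_i(e_i-\E_\pi e_i)\Big|\Big\|_2=o(\sqrt{\beta_n}).
\]
We split $e_i-\E_\pi e_i=(\E[e_i\mid\F_n]-\E_\pi e_i)+\sum_{j=n}^i\mathcal P_je_i$.

\emph{Samples before time $n$.} The projections are orthogonal, so Lemma~\ref{lem:infl} gives
\[
\|\E[e_i\mid\F_n]-\E_\pi e_i\|_2^2\le Cs_{n_0,n}^2+C\sum_{j=n_0}^{n-1}\tau_j^2\big(\alpha_j^2f_{j,n}^2f_{n,i}^2+\beta_j^2s_{j,n}^2+\varsigma^{2(i-j)}\big).
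\]
We have $\alpha_jf_{j,n}\le\alpha_n$ and $\beta_js_{j,n}^{2-2\vartheta}\le\beta_n$. So the right side is $o(1)(\alpha_nf_{n,i}^2+\beta_n+\varsigma^{2(i-n)})$, uniformly in $i\ge n$. Take square roots, multiply by $\beta_i$ and sum over the window. By \eqref{eq:E3}, the result is $o(\kappa_n\sqrt{\alpha_n}+\sqrt{\beta_n}+\beta_n)=o(\sqrt{\beta_n})$.

\emph{Samples inside the window.} Group the terms by the lag $l=i-j$. For each $l$, the sum $\sum_{i=n+l}^{k-1}\beta_i\mathcal P_{i-l}e_i$ is a martingale in $k$. The step sizes in the window are comparable. So \eqref{eq:bdg} and Lemma~\ref{lem:infl} bound the $L^2$ norm of its maximum by
\[
C\sqrt{\beta_n}\,\sup_{j\ge n}\tau_j\,\big(\alpha_ne^{-c'\alpha_nl}+\beta_ne^{-c'\beta_nl}+\varsigma^l\big)
\]
for some $c'>0$. The sum over $l\ge0$ is $o(\sqrt{\beta_n})$.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:ident}}\label{app:ident}

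Throughout this proof the chain is two-sided and stationary.

\smallskip\noindent\textbf{Step 1: The frozen loop.}
Apply \eqref{eq:dec} with $\Lambda=\operatorname{diag}(\alpha I,0)$. This puts \eqref{eq:frozen} in the one-scale form of Lemma~\ref{lem:stab}, with the extra input $\nabla_yF(0)y$. We use that lemma three times.
\begin{itemize}
\item With $\sigma=C(|y|+\sqrt\alpha)$, it bounds in $L^2$ the solution started from $0$.
\item With $\sigma=0$, it shows that two solutions approach each other exponentially fast. So $x_j^{\alpha,y}$ exists, is stationary and adapted, and satisfies $\|x_j^{\alpha,y}\|_2\le C(|y|+\sqrt\alpha)$.
\item With $\sigma=C|y-y'|$, it gives $\|x_j^{\alpha,y}-x_j^{\alpha,y'}\|_2\le C|y-y'|$, with $C$ independent of $\eta$.
\end{itemize}
By stationarity, $g^x$ has mean zero along the frozen loop, and so does the telescoping term in \eqref{eq:dec}. Applying $\Pi$ to \eqref{eq:dec} and taking expectations gives
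\begin{equation}\label{eq:Gbar}
\bar G_\alpha(y)=B_3y+\Pi\,\E\,e_\Lambda(x_0^{\alpha,y},y,\omega_0,\omega_1).
\end{equation}
By \eqref{eq:P2}, the last term is $C\eta$-Lipschitz in $y$.

\smallskip\noindent\textbf{Step 2: Comparison with the reference process.}
Fix a large $n$. Put $\alpha=\alpha_n$ and $z_j'=(x_j^{\alpha,\mu_n},\mu_n)$, and let $e_j',\zeta_j',\nu_j'$ be the corresponding terms in \eqref{eq:dec}. Let $k$ be the largest index with $\Gamma^\beta_{k,n}\ge1$, so that $n-k\asymp1/\beta_n$. For $k\le j\le n$, set
\[
d_j=\alpha_j/\alpha-1,\qquad\sigma_j=\sqrt{\beta_n}\,e^{c\alpha(n-j)} .
\]
Then $|d_{j+1}-d_j|\le C\beta_n$ and $|d_j|\le C(n-j)\beta_n$. By \eqref{eq:rho} and Proposition~\ref{prop:red}, $|\mu_j-\mu_n|\le C(n-j)\beta_n\sqrt\alpha$. By Propositions~\ref{prop:red} and \ref{prop:conc}, $\|y_j-\mu_j\|_2\le C\sqrt{\beta_n}$. Since $(n-j)\beta_n\sqrt\alpha\le\sqrt{\beta_n}\,(n-j)\alpha$, we obtain
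\[
\|y_j-\mu_n\|_2+|d_j|\sqrt\alpha\le C\sigma_j .
\]
The difference $v_j=x_j-x_j^{\alpha,\mu_n}$ satisfies the one-scale recursion with step size $\alpha$ and inputs
\begin{gather*}
\hat\zeta_j=((1+d_j)\zeta_j-\zeta_j')^x,\qquad\hat\nu_j=((1+d_j)\nu_j-\nu_j')^x,\\
\hat e_j=\nabla_yF(0)(y_j-\mu_n)+(e_j-e_j')^x+d_j(Jz_j+e_j)^x+(d_{j+1}-d_j)\nu_{j+1}^x .
\end{gather*}
By \eqref{eq:P1} and \eqref{eq:P2}, $\|e_j-e_j'\|_2\le\eta\|z_j-z_j'\|_2+C(|d_j|\alpha+\beta_n)$. So \eqref{eq:hyp} holds with $C\sigma_j$ in place of $\sigma_j$. Lemma~\ref{lem:stab} gives
\[
\|v_n\|_2\le C\big(e^{-c'/\kappa_n}\sqrt\alpha+\sqrt{\beta_n}\big)=O(\sqrt{\beta_n}).
\]
Thus $\|z_n-z_n'\|_2=O(\sqrt{\beta_n})$, while $z_n,z_n'\to0$ in $L^2$. Using \eqref{eq:P1}, the second bound in \eqref{eq:P2}, and Cauchy--Schwarz,
\[
|\E e_n-\E e_n'|\le\|\eps_1(|z_n|+|z_n'|+\alpha)\|_2\,\|z_n-z_n'\|_2+C\beta_n=o(\sqrt{\beta_n}).
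\]

\noindent\textbf{Step 3: Conclusion.}
By \eqref{eq:rho}, \eqref{eq:Gbar} and Step 2,
\[
\mu_{n+1}=\mu_n-\beta_n\bar G_{\alpha_n}(\mu_n)+o(\beta_n^{3/2}).
\]
Subtract \eqref{eq:m}, and measure $D_n=\mu_n-m_n$ in the Lyapunov norm $|\cdot|_*$ used for \eqref{eq:E1}. If $\eta$ was chosen small enough, then
\[
|D_{n+1}|_*\le\big(e^{-(1+\vartheta)\lambda\beta_n}+C\eta\beta_n\big)|D_n|_*+o(\beta_n^{3/2})\le e^{-\lambda\beta_n}|D_n|_*+o(\beta_n^{3/2}).
\]
Unrolling and using \eqref{eq:E2} gives $D_n=o(\sqrt{\beta_n})$.\hfill$\square$

\section{Proofs of the Remaining Results}\label{app:rest}

\subsection{Proof of Theorem~\ref{thm:mart}}

We first assume (b) and prove all conclusions conditionally on any event of positive probability. Part (i) follows from Proposition~\ref{prop:red}. In the other parts, the local bound and linear growth give $|\Pi h(z)-B_3y|\le C|z|^{1+\delta}$ for all $z$. In part (ii) we therefore have $\|\Pi e_n\|_1=O(\ha_n)=o(\sqrt{\beta_n})$. By Lemma~\ref{lem:win}, $\rho$ is negligible on windows, and Proposition~\ref{prop:red} gives the claim.

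For (iii) and (iv), put $D_j=\Pi e_j/\ha_j-\mathfrak b$. This sequence is uniformly integrable, by (b) and $1+\delta\le2$. Since $y_j/\sqrt{\alpha_j}\to0$ in $L^2$,
\[
D_j=q(x_j/\sqrt{\alpha_j},0)-\E q(X(0),0)+\Pi\chi_j/\ha_j-\bar\chi+o(1)\qquad\text{in }L^1 .
\]
Let $l_n=\lceil S/\alpha_n\rceil$. By (i), the average of $q(x_j/\sqrt{\alpha_j},0)$ over $n\le j<n+l_n$ converges in law to $S^{-1}\int_0^Sq(X(t),0)\,dt$. The process $X$ is ergodic. With uniform integrability, this gives
\begin{equation}\label{eq:avg}
\lim_{S\to\infty}\limsup_{n\to\infty}\E\Big|\frac1{l_n}\sum_{j=n}^{n+l_n-1}D_j\Big|=0 .
\end{equation}

Cut $I_n^\beta(1)$ into consecutive blocks, giving length $l_i$ to the block that starts at $i$. On each block the weights $\beta_j\ha_j$ are constant up to a factor $1+O(S\kappa_n)$. So \eqref{eq:avg} controls the contribution of complete blocks to $\sum_j\beta_j\ha_jD_j$. For any $M$, an incomplete block contributes at most
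\[
\ha_n\Big(CMS\kappa_n+\sum_{j\in I_n^\beta(1)}\beta_j|D_j|\mathbf 1\{|D_j|>M\}\Big).
\]
Let $n\to\infty$ and then $S,M\to\infty$. We obtain
\begin{equation}\label{eq:avg2}
\E\max_{k\in I_n^\beta(1)}\Big|\sum_{j=n}^{k-1}\beta_j\ha_jD_j\Big|=o(\ha_n).
\end{equation}

In case (iii), put $\sigma_n=c_*\sqrt{\beta_n}$ and $\varkappa=\tb/2$. In case (iv), put $\sigma_n=\ha_n$. In both cases $\sigma_n\sim\ha_n$, and $\sigma_n/\sigma_{n+1}=1+(\varkappa+o(1))\beta_n$ with $\varkappa\le\tb/2$. The sequence $\bar\rho_n=-\sigma_n(B_3-\varkappa I)^{-1}\mathfrak b$ satisfies
\[
\bar\rho_{n+1}=(I-\beta_nB_3)\bar\rho_n-\beta_n(\ha_n\mathfrak b+o(\sigma_n)).
\]
By \eqref{eq:avg2} and Lemma~\ref{lem:win},
\begin{equation}\label{eq:first}
\E\max_{k\in I_n^\beta(T)}|\rho_k-\bar\rho_k|=o(\ha_n).
\end{equation}
With Proposition~\ref{prop:red}, this proves (iii) and (iv).

Now assume (a). Choose $R$ so that $|h(z)-Jz|\le\eta|z|$ for $|z|\le R$, and replace $h(z)$ by $Jz$ for $|z|>R$. Run this recursion with the original noise, starting at a large time $k$ from $z_k\mathbf 1\{|z_k|\le R\}$. By Lemma~\ref{lem:ui} it satisfies (b). It agrees with $z$ on $\Omega_k=\Omega_0\cap\{\sup_{n\ge k}|z_n|\le R\}$. So the conclusions hold for $z$ conditionally on $\Omega_k$, and $\Omega_k\uparrow\Omega_0$.\hfill$\square$

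\subsection{Proof of Corollary~\ref{cor:m}}

Apply the preceding proof to the reference process under the stationary chain. If $\delta=1$, then \eqref{eq:u} and Cauchy--Schwarz give
\[
\chi_n/\alpha_n=-\hat J(\omega_{n+1})\binom{g^x(0,\omega_n,\omega_{n+1})}{0}+o(1)\qquad\text{in }L^1 .
\]
The main term is a bounded function of $\omega_n$ plus an $L^2$-bounded martingale difference. So it converges on average to its stationary mean. Expanding $\hat J$ and using $\E_\pi g^x(0,\omega_0,\omega_1)=0$ gives the stated $\bar\chi$.

In case (ii) we showed $\|\rho_n\|_1=o(\sqrt{\beta_n})$, and in the other cases \eqref{eq:first} holds. Take expectations and apply Proposition~\ref{prop:ident}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:lock}}

Take $R$ so small that Lemma~\ref{lem:stab} also applies with exponent $p$. Run the recursion for $g_R$ from $(z,\omega)$ at a large time $k$, where $|z|\le1$. The growth bounds of Appendix~\ref{app:poisson} now hold in $L^p$. So Lemma~\ref{lem:stab} shows that $z_n$, and hence $\zeta_n$, $\nu_n$ and $\chi_n/\alpha_n$, are bounded in $L^p$, uniformly in the starting data.

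Let $\ell_n$ solve \eqref{eq:sf} with inputs $\chi_n,\zeta_n,\nu_n$ and $\ell_k=0$. Then $\|\ell_n\|_p\le C\sqrt{\alpha_n}$. Sum the recursion over a block of $\lceil1/\alpha_i\rceil$ steps starting at $i$. The drift and martingale terms have maxima of $L^p$ norm $O(\sqrt{\alpha_i})$. After summation by parts, the telescoping term is at most $C\alpha_i\max_j|\nu_j|$, which has $L^p$ norm $O(\alpha_i^{1-1/p})=O(\sqrt{\alpha_i})$. Adding the $p$th powers over consecutive blocks gives
\[
\E\sup_{n\ge k'}|\ell_n|^p\le C\sum_{n\ge k'}\alpha_n^{1+p/2}\qquad\text{for }k'\ge k .
\]
In particular, $\ell_n\to0$ almost surely.

The difference $v_n=z_n-\ell_n$ solves \eqref{eq:sf} with $\zeta_n=\nu_n=0$ and $|e_n|\le\eta|v_n|+|\ell_n|$. Apply Lemma~\ref{lem:stab} to each sample path, with a constant $\sigma$:
\[
|v_n|\le C\Big(s_{k',n}|v_{k'}|+\sup_{j\ge k'}|\ell_j|\Big)\qquad\text{for }n\ge k'\ge k .
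\]
So $z_n\to0$ almost surely, and $\sup_n|z_n|\le C(|z|+\sup_n|\ell_n|)$. For $|z|$ small and $k$ large, this supremum is at most $R$ with probability at least $1-\epsilon$. On that event the recursions for $g_R$ and $g$ coincide, which proves the first claim. The second follows because $\PP(\Omega_0\mid\F_k)\to\mathbf 1_{\Omega_0}$ almost surely, by L\'evy's zero--one law.\hfill$\square$

\end{document}
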